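\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\def\cC{{\cal C}}
\def\RR{{\bf R}}
\def\eps{\varepsilon}
\def\pent#1#2{\left[\frac{#1}{#2}\right]}
\def\pn{\medskip\par\noindent}
\def\tiret{--- }
\begin{document}
\title{An inductive construction of polynomial torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Koseleff and Pecker proved that, for $N$ odd, the torus knot $K_{2,N}$ has a polynomial parametrization $(x,y,z)$ of degree $(3,\,N+1+2\pent N4,\,N+2\pent{N+1}4)$ whose projection $(x,y)$ has exactly $N$ crossing points. Their argument relies on Stieltjes series and Pad\'e approximants. We give a short proof by induction: with $x=t^3-3t$, one passes from $N$ to $N+2$ by multiplying $y$ and $z$ by $2-x$ and adding small quadratic polynomials. The only analytic tool is the continuity of simple roots. The same proof lowers the degree of $y$ by one when $N=5,9,13,\ldots$
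\end{abstract}
{\bf keywords:} Polynomial curves, torus knots, real roots, small perturbations

\section{Introduction}
Fix an odd integer $N=2n+1\ge 1$. The problem is to draw the standard diagram of the torus knot $K_{2,N}$ with a polynomial curve $\cC(t)=(x(t),y(t))$ of low degree. This means that there must be exactly $N$ pairs of real numbers $s_i<t_i$ with $\cC(s_i)=\cC(t_i)$, and that
\begin{equation}\label{st}
s_1<\cdots<s_N<t_1<\cdots<t_N .
\end{equation}
One also wants a polynomial height $z(t)$ that makes the diagram alternating:
\begin{equation}\label{alt}
(-1)^i\bigl(z(t_i)-z(s_i)\bigr)>0,\qquad i=1,\ldots,N .
\end{equation}
Koseleff and Pecker \cite{KP2} solved this problem in degree
\begin{equation}\label{deg}
\textstyle\left(3,\ N+1+2\pent N4,\ N+2\pent{N+1}4\right),
\end{equation}
that is, $(3,3n+2,3n+1)$ for $n$ even and $(3,3n+1,3n+2)$ for $n$ odd. They deform a polynomial with a root of order $N$, which they obtain from the Pad\'e approximants of an algebraic function, after showing that this function is a Stieltjes series.
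\pn
Our aim is an elementary proof of the following statement, which contains theirs.

\begin{theorem}\label{main}
Let $N=2n+1$ and $x=t^3-3t$. Let $(b,c)$ be $(3n+2,3n+1)$ with $n\ge0$, or $(3n+1,3n+2)$ with $n\ge1$. There are real polynomials $y,z$ of degrees $b,c$ such that $\cC=(x,y)$ is an immersion with exactly $N$ crossing points, these are transversal double points, and their parameters satisfy (\ref{st}) and (\ref{alt}). The curve $(x,y,z)$ parametrizes $K_{2,N}$.
\end{theorem}

In section {\bf\ref{cubic}}, we reduce the problem to one about polynomials in $u=s+t$. This reduction is due to Koseleff and Pecker \cite{KP1,KP2}, who express it with Chebyshev polynomials; we prove the form that we need.
\pn
Section {\bf\ref{pc}} contains the induction, which creates the crossings one at a time. The closest earlier idea known to us is the T-augmentation of Brugall\'e, Koseleff and Pecker \cite{BKP2}. It raises the degree of $y$ by three and inserts a triangle of crossings, by creating a triple point and perturbing it. Our step may be seen as a boundary version of theirs: the singular point is created on the vertical tangent $x=2$, and only two of the three new nodes become crossings.
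\pn
In section {\bf\ref{tk}}, we identify the knot, which completes the proof. The curves of \cite{KP2} are also symmetric about the $y$-axis, and section {\bf\ref{sym}} recovers this extra property by the same method.

\section{Some properties of the cubic $t^3-3t$}\label{cubic}
From now on $x(t)=t^3-3t$. For $u\in(-2,2)$, put
$$
\sigma(u)=\tfrac12\bigl(u-\sqrt{12-3u^2}\bigr),\qquad
\tau(u)=\tfrac12\bigl(u+\sqrt{12-3u^2}\bigr),
$$
and let $X$ be the polynomial $3u-u^3$.

\begin{lemma}\label{ell}
The real pairs $s<t$ with $x(s)=x(t)$ are the pairs $(\sigma(u),\tau(u))$, $|u|<2$, and the common value is $X(u)$. On $(-1,1)$ the functions $\sigma$ and $\tau$ are increasing, with values in $(-2,-1)$ and $(1,2)$ respectively.
\end{lemma}
\begin{proof}
After division by $t-s$, the equation becomes $3(s+t)^2+(t-s)^2=12$, which we solve in terms of $u=s+t$. The three roots of $x-x(s)$ have sum zero. The third one is therefore $-u$, and $x(s)=x(-u)=X(u)$.

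If $|u|<1$ then $|X(u)|<2$, so there is one root in each of $(-2,-1)$, $(-1,1)$, $(1,2)$, and the middle one is $-u$. Finally $X$ increases on $(-1,1)$, and $x$ increases on the two outer intervals.
\qed
\end{proof}

Every $y\in\RR[t]$ can be written uniquely as $A(x)+B(x)\,t+C(x)\,t^2$, with $A,B,C$ polynomials. We set $R_y=B(X)+u\,C(X)\in\RR[u]$. By lemma {\bf\ref{ell}},
\begin{equation}\label{diff}
\frac{y(\tau(u))-y(\sigma(u))}{\tau(u)-\sigma(u)}=R_y(u),\qquad |u|<2 .
\end{equation}
The map $y\mapsto R_y$ is linear, and
\begin{equation}\label{rules}
R_t=1,\qquad R_{t^2}=u,\qquad R_{xy}=X\,R_y .
\end{equation}

\begin{definition}
A pair $(R,S)$ of real polynomials is an \emph{$N$-pair} if $R$ has exactly $N$ roots in $[-2,2]$, these roots lie in $(-1,1)$, $R'S<0$ at each of them, and $R(1)>0$.
\end{definition}
In particular these $N$ roots are simple. In this definition $N$ may be even.

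\begin{proposition}\label{red}
If $N$ is odd and $(R_y,R_z)$ is an $N$-pair, then $\cC=(x,y)$ is an immersion with exactly $N$ crossing points, these are transversal double points, and (\ref{st}) and (\ref{alt}) hold.
\end{proposition}
\begin{proof}
Let $u_1<\cdots<u_N$ be the roots of $R_y$ in $[-2,2]$.

\noindent\tiret By lemma {\bf\ref{ell}} and (\ref{diff}), the crossings are given by $s_i=\sigma(u_i)$, $t_i=\tau(u_i)$. These satisfy (\ref{st}), and the abscissae $X(u_i)$ are distinct.

\noindent\tiret As $u_i$ is simple and $X'(u_i)\ne0$, the difference between the ordinates of the two branches has a simple zero as a function of the abscissa. So the crossing is transversal. The derivative $x'$ vanishes only at $\pm1$, and letting $u\to\pm2$ in (\ref{diff}) gives $y'(\pm1)=R_y(\pm2)\neq0$.

\noindent\tiret As $R_y(1)>0$, the sign of $R_y'(u_i)$ is $(-1)^{N-i}$. Hence the sign of $R_z(u_i)$ is $(-1)^i$, and (\ref{diff}) for $z$ gives (\ref{alt}).
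\qed
\end{proof}

\section{Construction of the curves}\label{pc}
The construction rests on the factorization
$$
2-X=(u-1)\cdot(u-1)(u+2).
$$
Each of the two factors will supply one new root.

\begin{lemma}\label{step}
Let $(R,S)$ be an $N$-pair. Put $m=(u-1)(u+2)$ if $N$ is odd, and $m=u-1$ if $N$ is even. There are $\eps,\eta>0$ such that $(mR+\eps,\ mS-\eta)$ is an $(N+1)$-pair.
\end{lemma}
\begin{proof}
\tiret The roots of $F=mR$ in $[-2,2]$ are the roots $u_1,\ldots,u_N$ of $R$, the point $1$, and the point $-2$ if $N$ is odd. All are simple. We have $F'(1)>0$. If $N$ is odd then $R(-2)<0$, so $F'(-2)=-3R(-2)>0$.

\noindent\tiret At each $u_i$ we have $F'\cdot mS=m^2R'S<0$, while $mS$ vanishes at $1$. We may thus fix a small $\eta>0$ such that
\begin{equation}\label{sign}
F'\cdot(mS-\eta)<0\quad\hbox{at } u_1,\ldots,u_N \hbox{ and } 1 .
\end{equation}
\tiret Now let $\eps>0$ be small. Near each of the roots listed above, $F+\eps$ has exactly one root, which is displaced to the left when $F'>0$. By compactness, $F+\eps$ has no other root in $[-2,2]$. So the $u_i$ stay in $(-1,1)$, the root $1$ enters $(-1,1)$, and the root $-2$, if present, leaves $[-2,2]$. The inequalities (\ref{sign}) persist at the displaced roots, and $F(1)+\eps=\eps>0$.
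\qed
\end{proof}

\begin{proposition}\label{curve}
For $N=2n+1$ and $(b,c)$ as in theorem {\bf\ref{main}}, there are polynomials $y,z$ of degrees $b,c$ such that $(R_y,R_z)$ is an $N$-pair.
\end{proposition}
\begin{proof}
\tiret For $N=1$ and $(b,c)=(2,1)$, take $y=t^2$, $z=-t$. This gives the $1$-pair $(u,-1)$.

\noindent\tiret For $N=3$ and $(b,c)=(4,5)$, take $y=11t^2-4tx$, $z=t-2t^2x$. Then
$$R_y=4u^3-u,\qquad R_z=1-6u^2+2u^4 .$$
The roots of $R_y$ are $0$ and $\pm\frac12$, where $R_y'R_z$ equals $-1$ and $-\frac34$ respectively, and $R_y(1)=3$. So this is a $3$-pair.

\noindent\tiret Suppose that $N$ is odd and $(R_y,R_z)$ is an $N$-pair. Two applications of lemma {\bf\ref{step}} give the $(N+2)$-pair
$$
\bigl((2-X)R_y+\eps_1(u-1)+\eps_2,\ \ (2-X)R_z-\eta_1(u-1)-\eta_2\bigr).
$$
By (\ref{rules}), this is $(R_{\tilde y},R_{\tilde z})$ for
$$
\tilde y=(2-x)\,y+\eps_1(t^2-t)+\eps_2\,t,\qquad
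\tilde z=(2-x)\,z-\eta_1(t^2-t)-\eta_2\,t .
$$
Both degrees have increased by exactly $3$, and the result follows by induction from the two initial cases.
\qed
\end{proof}

\begin{example}[$N=5$]\label{ex}
One step from the case $N=3$ gives
$$
y=(2-x)(11t^2-4tx)+\tfrac14(t^2-t)+\tfrac1{1000}\,t ,
$$
$$
R_y=(u-1)^2(u+2)(4u^3-u)+\tfrac14(u-1)+\tfrac1{1000}.
$$
The signs of $R_y$ are
$$
\begin{array}{c|cccccccc}
u&\ -3\ &\ -2\ &\ -1\ &\ -1/4\ &\ 0\ &\ 3/4\ &\ 0.99\ &\ 1\ \\ \hline
R_y&+&-&-&+&-&+&-&+
\end{array}
$$
This locates all six roots: five lie in $(-1,1)$ and one in $(-3,-2)$. The curve $(x,y)$ has degree $(3,7)$ and exactly five crossing points, ordered as in (\ref{st}).
\end{example}

\section{The torus knots}\label{tk}
A polynomial embedding $\RR\to\RR^3$ defines a knot by taking its closure in ${\bf S}^3$, and every knot arises in this way (Vassiliev \cite{Va}, Shastri \cite{Sh}). For $K_{2,N}$, Ranjan and Shukla \cite{RS} reached degree $(3,2N-2,2N-1)$. The degree (\ref{deg}) was obtained for $N\le9$ in \cite{KP1} and for all $N$ in \cite{KP2}.

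Koseleff and Pecker later showed that the Chebyshev polynomials of degrees $3$, $3n+1$, $3n+2$ also parametrize $K_{2,N}$ \cite{KP3}. The plane projection then has $3n$ crossings, so it does not solve our problem when $N>3$. Brugall\'e, Koseleff and Pecker \cite{BKP1} proved that $(3,3n+1,3n+2)$ is the least possible degree for the lexicographic order, for $n\ge1$. None of these results is used here.
\pn
{\em Proof of theorem {\bf\ref{main}}.}
Take $y,z$ from proposition {\bf\ref{curve}}. By proposition {\bf\ref{red}}, $(x,y,z)$ is an embedding, and only its knot type remains to be found.

In the strip $|x|\le2$, the curve $\cC$ consists of three graphs $\Gamma_-,\Gamma_0,\Gamma_+$ over $[-2,2]$, traced for $t$ in $[-2,-1]$, $[-1,1]$, $[1,2]$. All the crossings are between $\Gamma_-$ and $\Gamma_+$. From one crossing to the next, these two strands exchange both the order of their ordinates and, by (\ref{alt}), the order of their heights. They therefore form a braid of $N$ half-twists in the same direction.

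The arc $\Gamma_0$ crosses nothing, so it joins either the two upper ends of this braid or the two lower ends. The unbounded arcs are graphs over $x\le-2$ and $x\ge2$, and they join the other two ends through infinity. This is the standard diagram of $K_{2,N}$ or of its mirror image. Replacing $y$ by $-y$ exchanges the two and preserves all the other assertions.
\qed

\section{Symmetric curves}\label{sym}
To obtain symmetric curves, we work at $x=2$ and $x=-2$ simultaneously, using
$$
4-X^2=(u^2-1)\cdot(u^2-1)(4-u^2).
$$

\begin{proposition}
In degree (\ref{deg}), theorem {\bf\ref{main}} holds with $y$ even and $z$ odd.
\end{proposition}
\begin{proof}
\tiret Let $(R,S)$ be an $N$-pair with $R$ odd and $S$ even. Let $(m,p)$ be either $\bigl((u^2-1)(4-u^2),\,2-u^2\bigr)$ or $(u^2-1,\,1)$. We claim that
$$(mR+\eps u,\ mS-\eta p)$$
is an $(N+2)$-pair for suitable $\eps,\eta>0$. It has the same parities as $(R,S)$.

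We argue as in lemma {\bf\ref{step}}, with $F=mR$. By parity it is enough to look at $u\ge0$. As $R>0$ on $[1,2]$, we have $F'(1)>0$, and $F'(2)<0$ when $m(2)=0$. As $p(1)=1$, we can fix $\eta>0$ such that $F'\cdot(mS-\eta p)<0$ at $1$ and at the roots of $R$ in $(-1,1)$. For small $\eps>0$, adding $\eps u$ moves the root $1$ to the left, into $(-1,1)$, and moves the root $2$, if present, to the right, out of $[-2,2]$. The other roots stay in $(-1,1)$, the strict inequalities persist, and the value at $1$ becomes $\eps$. This proves the claim.

\noindent\tiret Let $y$ be even and $z$ odd, with $(R_y,R_z)$ an $N$-pair. Then $R_y$ is odd and $R_z$ is even, by (\ref{diff}) and $\sigma(-u)=-\tau(u)$. Apply the claim with the first choice of $(m,p)$, then with the second. Since
$$u(u^2-1)=2u-X,\qquad (u^2-1)(2-u^2)=uX-2,$$
the resulting $(N+4)$-pair is $(R_{\tilde y},R_{\tilde z})$ for
\begin{align*}
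\tilde y&=(4-x^2)\,y+\eps_1(2t^2-tx)+\eps_2\,t^2,\\
\tilde z&=(4-x^2)\,z-\eta_1(t^2x-2t)-\eta_2\,t .
\end{align*}
Here $\tilde y$ is even, $\tilde z$ is odd, and both degrees have increased by $6$, as (\ref{deg}) requires. The two initial curves of proposition {\bf\ref{curve}} have the right parities and have degree (\ref{deg}) for $N=1$ and $N=3$. Induction gives a pair for every odd $N$, and we conclude as in section {\bf\ref{tk}}.
\qed
\end{proof}

\section{Conclusion}
The theorem of \cite{KP2} follows from two explicit curves and one perturbation lemma. As in that paper, the construction involves small constants. They can be found by repeated halving, since Sturm's theorem decides whether a pair of rational polynomials is an $N$-pair.
\pn
The arXiv version of \cite{KP2}, to which we have referred throughout, conjectures that $N+1+2\pent N4$ is the least possible degree of $y$ in the plane problem, and asserts this for $N=3,5,7,9$. Theorem {\bf\ref{main}} gives a degree smaller by one for every $N\equiv1\pmod 4$ with $N\geq5$, and example {\bf\ref{ex}} can be checked by hand. Thus for every $n\ge1$, the minimal degree $(3,3n+1,3n+2)$ of the knot $K_{2,N}$ is attained by a curve whose projection $(x,y)$ has only $N$ crossings.

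\end{document}
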